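\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf An Elementary Curvature Bound for the\\ Inverse Mean Curvature Flow on a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvie proved that an $H>0$ embedded torus of revolution in $\mathbb{R}^{3}$ keeps bounded curvature under Inverse Mean Curvature Flow, and that it subconverges modulo diffeomorphisms to an embedded $C^{1}$ torus at the singular time. We give a short direct proof. Its main step is a one-variable calculus lemma, which bounds the radius of the hole from below in terms of the width and the outer radius of the torus. The curvature bound is explicit, and the convergence holds without subsequences or diffeomorphisms.
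\end{abstract}

\section{Introduction}

Take a round torus in $\mathbb{R}^{3}$, thin enough to have positive mean curvature, and let it expand by Inverse Mean Curvature Flow (IMCF). This means that the immersions $F_{t}=F(\cdot,t):\mathbb{T}^{2}\to\mathbb{R}^{3}$ solve
\begin{equation}\label{IMCF}
\partial_{t}F=\frac{1}{H}\,\nu,
\end{equation}
with $H>0$ the mean curvature and $\nu$ the outward unit normal of $N_{t}=F_{t}(\mathbb{T}^{2})$. Star-shaped surfaces with $H>0$ flow for all time \cite{Gerhardt,Urbas}. The torus does not: as Huisken and Ilmanen pointed out in Section 0 of \cite{HI}, its hole shrinks at a definite rate, so the flow must stop at a finite time $T_{\max}$.

Does the hole close up at that time? Harvie \cite{Harvie} showed that it does not, for any $H>0$ rotationally symmetric embedded torus, that is, any $H>0$ surface obtained by revolving a smooth simple closed plane curve about a disjoint line in its plane. We reprove his theorem in the following slightly stronger form.

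\begin{theorem}\label{main}
Let $F_{0}:\mathbb{T}^{2}\to\mathbb{R}^{3}$ be a smooth embedding whose image $N_{0}$ is a rotationally symmetric torus with $H>0$, and let $F:\mathbb{T}^{2}\times[0,T_{\max})\to\mathbb{R}^{3}$ be the maximal solution of \eqref{IMCF} starting from $F_{0}$. Then $T_{\max}<+\infty$, and there is an explicit $L=L(N_{0})<+\infty$ such that the second fundamental form satisfies
\[
\max_{N_{t}}|A|\leq L\qquad\text{for all }t\in[0,T_{\max}).
\]
As $t\to T_{\max}$, the maps $F_{t}$ converge in $C^{1}$ to an embedding $F_{T_{\max}}$ whose image is a rotationally symmetric torus.
\end{theorem}

Theorem 1.1 of \cite{Harvie} asserts convergence of $F_{t_{k}}\circ\alpha_{k}$ for some times $t_{k}\nearrow T_{\max}$ and some diffeomorphisms $\alpha_{k}$. Here any sequence of times will do, with $\alpha_{k}=\mathrm{id}$.

The proof in \cite{Harvie}, the only earlier one that we know of, is by contradiction. It rescales a closing hole to a catenoid, excludes the catenoid with a slope estimate and the Gauss--Bonnet Theorem, and obtains the limit surface from Langer's compactness theorem \cite{Langer}. It also uses results of \cite{Harvie2} on the nesting and the lifespan of embedded solutions. We need none of these. Instead we observe that an $H>0$ embedded torus of revolution which has width $d$ along its axis, and lies within distance $R$ of the axis, stays at distance at least $d^{2}/(8R)$ from the axis. Along the flow the width increases and the outer radius stays bounded, so the hole cannot close.

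Several ideas are taken from \cite{Harvie}: the splitting of the generating curve into two graphs by examining its vertical tangents (see also \cite{Harvie3}), the monotonicity of these graphs in time, and the reduction of the curvature bound to a bound on the distance from the axis. We prove all of them below. Our calculus lemma is a variant of the classical first-integral argument for the catenary.

The paper has four further sections. In Section 2 we obtain the two graphs from the turning angle, and deduce embeddedness and $T_{\max}<+\infty$. Section 3 contains the calculus lemma and the curvature bound. In Section 4 we pass to the limit and finish the proof of Theorem \ref{main}. Section 5 is a supplement which that proof does not use: since \cite{Harvie} writes the curvature bound as $\lim_{t\to T_{\max}}\max_{N_{t}}|A|\leq L$, we check there that this limit exists.

\section{Two Graphs and Embeddedness}

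Write $T=T_{\max}$. We use two standard facts about smooth solutions of \eqref{IMCF} on closed surfaces. They are uniquely determined by their initial data \cite[Theorem 7.17]{HP}, and their area element and mean curvature satisfy \cite[Section 1]{HI}
\begin{equation}\label{evol}
\partial_{t}\,d\mu=d\mu,\qquad
\partial_{t}H=\frac{\Delta H}{H^{2}}-\frac{2|\nabla H|^{2}}{H^{3}}-\frac{|A|^{2}}{H}.
\end{equation}
At a spatial maximum of $H$ this gives $\partial_{t}H\leq0$. At a spatial maximum of $|F|$ the surface touches a sphere of radius $|F|$ from inside, so $H\geq2/|F|$ and $\partial_{t}|F|\leq|F|/2$. By the maximum principle,
\begin{equation}\label{upper}
H\leq\Lambda:=\max_{N_{0}}H,\qquad |F|\leq e^{t/2}\max|F_{0}|.
\end{equation}

Let the $x_{1}$ axis be the axis of rotation. By uniqueness, the flow preserves the rotations about this axis and the reflections in planes containing it. So after one time-independent change of coordinates on $\mathbb{T}^{2}$,
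\[
F(\sigma,\varphi,t)=(x,\,u\cos\varphi,\,u\sin\varphi),\qquad (x,u)=\rho_{t}(\sigma),\quad \sigma\in S^{1}=\mathbb{R}/\ell\mathbb{Z},
\]
where the generating curve $\rho_{0}$ is simple, runs counterclockwise, and has $u>0$. The height $u$ stays positive because $F_{t}$ is an immersion and $|\partial_{\varphi}F|=|u|$. We choose $\sigma$ and $\ell$ so that $u|\partial_{\sigma}\rho|=1$ at $t=0$. As $d\mu=u|\partial_{\sigma}\rho|\,d\sigma\,d\varphi$, the first equation in \eqref{evol} becomes
\begin{equation}\label{area}
u\,|\partial_{\sigma}\rho|=e^{t}.
\end{equation}

Let $s$ denote arc length, and let $\theta:\mathbb{R}\times[0,T)\to\mathbb{R}$ be a smooth angle with $\partial_{s}\rho=(\cos\theta,\sin\theta)$. Then $\nu=(\sin\theta,-\cos\theta)$, and the principal curvatures $k$ and $p$ of $N_{t}$ are given by
\begin{equation}\label{curv}
k=\partial_{s}\theta,\qquad p=-\frac{\cos\theta}{u},\qquad H=k+p.
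\end{equation}
The tangent of a counterclockwise simple closed curve turns through $2\pi$ \cite{Hopf}. Thus $\theta(\sigma+\ell,t)=\theta(\sigma,t)+2\pi$ at $t=0$, and by continuity for all $t$.

\begin{proposition}\label{graphs}
For each $t\in[0,T)$, the function $x(\cdot,t)$ has exactly two critical points on $S^{1}$: a minimum $a(t)$ at $\sigma_{-}(t)$ and a maximum $b(t)$ at $\sigma_{+}(t)$. They divide $\rho_{t}$ into the graphs of two functions $w_{t},v_{t}$ on $[a(t),b(t)]$, with $\cos\theta>0$ along $w_{t}$ and $\cos\theta<0$ along $v_{t}$ away from the endpoints. Moreover $a'<0<b'$, and on $(a(t),b(t))$
\begin{equation}\label{mono}
\partial_{t}w\leq-\frac{1}{\Lambda},\qquad \partial_{t}v>0,\qquad w_{t}<v_{t}.
\end{equation}
In particular, $N_{t}$ is embedded.
\end{proposition}

\begin{proof}
Wherever $\cos\theta=0$, \eqref{curv} gives $\partial_{s}\theta=H>0$. So $\theta(\cdot,t)$ can cross a level in $\frac{\pi}{2}+\pi\mathbb{Z}$ only upward, and therefore takes each such value exactly once on $\mathbb{R}$. Define $\sigma_{\pm}(t)$ by $\theta=\pm\frac{\pi}{2}$; these points depend smoothly on $t$ by the implicit function theorem. Then $\partial_{s}x=\cos\theta$ is positive on $(\sigma_{-},\sigma_{+})$ and negative on $(\sigma_{+},\sigma_{-}+\ell)$. These two arcs are the graphs of $w_{t}$ and $v_{t}$. Both functions are continuous in $(\xi,t)$ for $a(t)\leq\xi\leq b(t)$, are smooth for $a(t)<\xi<b(t)$, and agree at the endpoints.

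The curve moves with velocity $H^{-1}(\sin\theta,-\cos\theta)$. Hence $a'=-1/H$ and $b'=1/H$, and each graph moves vertically at the rate $-1/(H\cos\theta)$. Together with \eqref{upper}, this gives all the assertions except $w_{t}<v_{t}$.

That inequality holds at $t=0$, because $\rho_{0}$ is simple and its outward normal points down along $w_{0}$. Given $t>0$ and $\xi\in(a(t),b(t))$, let $\tau<t$ be the first time with $\xi\in[a(\tau),b(\tau)]$. Either $\tau=0$ or $\xi$ is an endpoint of this interval, so $(v_{\tau}-w_{\tau})(\xi)\geq0$. The difference increases strictly after time $\tau$, so $(v_{t}-w_{t})(\xi)>0$.
\end{proof}

It follows that the distance $u_{\min}(t)$ from $N_{t}$ to the axis equals $\min w_{t}$.

\begin{corollary}\label{finite}
We have $T\leq\Lambda u_{\min}(0)$, and $|F|\leq R:=e^{\Lambda u_{\min}(0)/2}\max|F_{0}|$ throughout the flow.
\end{corollary}

\begin{proof}
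For $\xi\in(a(0),b(0))$ and $t<T$, \eqref{mono} gives $0<w_{t}(\xi)\leq w_{0}(\xi)-t/\Lambda$. This bounds $T$, and \eqref{upper} then bounds $|F|$.
\end{proof}

\section{An Estimate on the Inner Radius}

We now keep the lower graph away from the axis. By \eqref{curv}, the condition $H>0$ on this graph reads
\begin{equation}\label{ode}
w''>\frac{1+(w')^{2}}{w}.
\end{equation}
The next lemma shows that a solution of \eqref{ode} with a small minimum lies above a narrow parabola, and so cannot stay bounded over a long interval.

\begin{lemma}\label{neck}
Let $w:[a,b]\to(0,R]$ be continuous. Suppose that on $(a,b)$ it is $C^{2}$, satisfies \eqref{ode}, and has a critical point $\xi_{0}$. Then
\[
\min w\geq\frac{(b-a)^{2}}{8R}.
\]
\end{lemma}

\begin{proof}
Put $q=(1+(w')^{2})/w$, so that $w''>q>0$. Then $w'$ has the sign of $\xi-\xi_{0}$, and $m=w(\xi_{0})$ is the minimum of $w$. The derivative
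\[
q'=\frac{w'}{w}\,(2w''-q)
\]
has the same sign as $w'$, so $w''>q\geq q(\xi_{0})=1/m$. Integrating twice gives $R\geq w(\xi)\geq(\xi-\xi_{0})^{2}/(2m)$ on $[a,b]$. One of the two endpoints has $|\xi-\xi_{0}|\geq(b-a)/2$, and the claim follows.
\end{proof}

\begin{theorem}[Curvature Bound]\label{bound}
Let $d=b(0)-a(0)$ be the width of $N_{0}$, and let $\delta=d^{2}/(8R)$. Then for all $t\in[0,T)$,
\[
u_{\min}(t)\geq\delta,\qquad \max_{N_{t}}|A|\leq L:=\Lambda+\frac{2}{\delta}.
\]
\end{theorem}

\begin{proof}
The function $w_{t}$ has a critical point where $\theta=0$, it is at most $R$ by Corollary \ref{finite}, and its domain has length at least $d$ by Proposition \ref{graphs}. Lemma \ref{neck} gives $u_{\min}(t)\geq\delta$. Hence $|p|\leq1/\delta$, and $|A|\leq|k|+|p|\leq H+2|p|\leq L$.
\end{proof}

\section{Convergence at the Singular Time}

Now that $\delta\leq u\leq R$, the identity \eqref{area} prevents the parametrization from degenerating. This is why the Arzel\`a--Ascoli Theorem suffices to produce a limit.

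\begin{proposition}\label{conv}
As $t\to T$, the curves $\rho_{t}$ converge in $C^{1}(S^{1})$ to an immersion $\bar\rho=(\bar x,\bar u)$ with $\bar u\geq\delta$.
\end{proposition}

\begin{proof}
By \eqref{area},
\[
\partial_{\sigma}\rho=\frac{e^{t}}{u}\,\partial_{s}\rho,\qquad
\partial_{\sigma}^{2}\rho=-\frac{e^{2t}}{u^{2}}\Big(\frac{\sin\theta}{u}\,\partial_{s}\rho+k\nu\Big).
\]
So $|\partial_{\sigma}\rho|\geq1/R$, and by Corollary \ref{finite} and Theorem \ref{bound} the curves $\rho_{t}$ are uniformly bounded in $C^{2}$. They are therefore precompact in $C^{1}$, and every subsequential limit is an immersion with height at least $\delta$.

To see that there is only one such limit as $t\to T$, let $V(t)\leq\frac{4}{3}\pi R^{3}$ be the volume enclosed by $N_{t}$. Then
\[
V'(t)=\int_{N_{t}}\frac{d\mu}{H}=2\pi e^{t}\int_{S^{1}}|\partial_{t}\rho|\,d\sigma.
\]
Thus $\|\partial_{t}\rho\|_{L^{1}(S^{1})}$ is integrable over $[0,T)$, and $\rho_{t}$ converges in $L^{1}$.
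\end{proof}

It remains to show that the two graphs do not meet in the limit.

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
By Corollary \ref{finite}, Theorem \ref{bound} and Proposition \ref{conv}, we have $T<+\infty$, $|A|\leq L$, and $C^{1}$ convergence of $F_{t}$ to the immersion $F_{T}=(\bar x,\bar u\cos\varphi,\bar u\sin\varphi)$. We only need to prove that $\bar\rho$ is injective.

Suppose that $\bar\rho(\sigma_{1})=\bar\rho(\sigma_{2})$ with $\sigma_{1}\neq\sigma_{2}$ in $S^{1}$, and put $\xi=\bar x(\sigma_{1})$. The two points cut $S^{1}$ into two arcs. On neither arc is $\bar x$ constant, for then $\partial_{\sigma}\bar u$ would not vanish there and $\bar u$ would be strictly monotone.

If $\bar x>\xi$ somewhere on an arc, then for all $t$ near $T$ the function $x(\cdot,t)$ has a local maximum in the interior of that arc, and this must be $\sigma_{+}(t)$. In the same way, if $\bar x<\xi$ somewhere on an arc, then its interior contains $\sigma_{-}(t)$. The interiors are disjoint, so the first alternative occurs on one arc and the second on the other. This has two consequences. First, $a(t_{0})<\xi<b(t_{0})$ for some $t_{0}<T$. Second, for $t$ near $T$ the points $\sigma_{1},\sigma_{2}$ separate $\sigma_{-}(t)$ from $\sigma_{+}(t)$, so one of $\rho_{t}(\sigma_{1}),\rho_{t}(\sigma_{2})$ lies on each graph.

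Write these two points as $(\xi_{t},w_{t}(\xi_{t}))$ and $(\eta_{t},v_{t}(\eta_{t}))$. Both $\xi_{t}$ and $\eta_{t}$ tend to $\xi$, so \eqref{mono} gives, for $t$ near $T$,
\[
v_{t}(\eta_{t})-w_{t}(\xi_{t})\;\geq\;v_{t_{0}}(\eta_{t})-w_{t_{0}}(\xi_{t})\;\longrightarrow\;v_{t_{0}}(\xi)-w_{t_{0}}(\xi)>0.
\]
But the left side tends to zero, since $\bar u(\sigma_{1})=\bar u(\sigma_{2})$. This contradiction shows that $\bar\rho$ is a simple closed $C^{1}$ curve in $\{u>0\}$, so $F_{T}$ embeds $\mathbb{T}^{2}$ as a rotationally symmetric torus. \qed

\section{The Limiting Curvature}

The limit in Harvie's statement serves to express that $\max_{N_{t}}|A|$ stays bounded, which is Theorem \ref{bound}. For completeness, we show that the statement also holds when read literally.

\begin{proposition}
The function $M(t)=\max_{N_{t}}|A|^{2}$ has a limit as $t\to T$.
\end{proposition}

\begin{proof}
Fix $c>\liminf_{t\to T}M(t)$. We show that $\limsup_{t\to T}M(t)\leq c$. By Proposition \ref{conv}, $p$ converges uniformly to a continuous function $\bar p$. At the lowest point of $\rho_{t}$ we have $k>-p=1/u_{\min}=\max|p|$, so $M\geq2\max p^{2}$. Hence $h=\sqrt{c-\bar p^{2}}$ is defined and $h>|\bar p|$.

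Given $\epsilon>0$, choose a smooth function $g$ on $S^{1}$ with $0<\bar p+h<g<\bar p+h+\epsilon$. Its Laplacian on $N_{t}$ is $\Delta g=e^{-2t}\partial_{\sigma}(u^{2}\partial_{\sigma}g)$, which is bounded uniformly in $t$. Fix $C>\sup g^{-2}|\Delta g|$. There are times $t_{0}$ arbitrarily close to $T$ with $M(t_{0})<c$, and at those close enough to $T$ we have $H<p+\sqrt{c-p^{2}}<g$. Then $H<g+C(t-t_{0})$ for all $t\geq t_{0}$, because at a first point of equality \eqref{evol} would give
\[
C\leq\partial_{t}H\leq H^{-2}\Delta g\leq g^{-2}|\Delta g|<C.
\]
Taking $t_{0}$ close to $T$, we obtain $-p<k=H-p<h+2\epsilon$, and hence $|k|<h+2\epsilon$, for all $t$ near $T$. Thus $\limsup M\leq\max\big((h+2\epsilon)^{2}+\bar p^{2}\big)$, which tends to $c$ as $\epsilon\to0$.
\end{proof}

\end{document}
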